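\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\def\z{\mathbb Z}
\def\p{\mathbb P}
\def\e{\mathbb E}
\def\T{\mathcal T}
\def\F{\mathscr F}
\def\G{\mathscr G}
\def\E{\mathcal E}
\def\d{{\tt d}}
\def\a{{\tt a}}
\def\b{{\tt b}}
\def\s{{\sf s}}
\def\ii{{\rm i}}
\def\1{\mathbf 1}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Rates in the CLT for the range of a tree-indexed walk]{Optimal rates in the central limit theorem for the range of random walk indexed by an infinite tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

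\begin{document}
\begin{abstract}
Let $Y_n$ be the number of new sites found in $n$ steps of the contour exploration of a random walk on $\z^d$ indexed by the geometric Kesten tree. For simple random walk steps and $d>16$, Bai and Hu proved that $Y_n$ is asymptotically Gaussian given the past. We determine the speed of this convergence, for an arbitrary non-degenerate step distribution. Given the past, the Kolmogorov distance to the Gaussian law has exact order $n^{-1/4}$ when $d\ge8$. Without conditioning, it has exact order $n^{-1/2}$ when $d\ge9$, and a local limit theorem then holds with error $O(1/n)$. For simple random walk steps we identify both exponents in every dimension $d\ge7$; in dimension $7$ they are both equal to $1/4$. The proof uses explicit martingale approximations in the two directions of time, and a resampling of leaves.
\end{abstract}
\maketitle

\section{Introduction}

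The number of sites visited by a simple random walk has Gaussian fluctuations when $d\ge3$ (Jain and Pruitt \cite{JP}) and non-Gaussian fluctuations in the plane (Le Gall \cite{LG}). For a walk indexed by a critical Galton--Watson tree, the first order of the range was found by Le Gall and Lin \cite{LL1,LL2} and Zhu \cite{Zhu}. Bai and Hu \cite{BH} proved a central limit theorem (CLT) for a stationary version of the model in high dimensions. We are concerned with the rate of convergence in their theorem.

Let $\T^c$ be a Galton--Watson tree with offspring law $\mu(k)=2^{-k-1}$, $k\ge0$. Let $\theta$ be a probability measure on $\z^d$. We only assume that
\begin{equation}\label{hyp}
\text{the support of $\theta$ is not contained in an affine hyperplane.}
\end{equation}
No moment, centering or symmetry condition is imposed. It is classical (see \cite{Es}) that \eqref{hyp} implies
\begin{equation}\label{heat}
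\sup_x\theta^{*l}(x)=O(l^{-d/2}).
\end{equation}
The model is the following.
\begin{enumerate}
\item The tree $\T^\infty$ has a spine $\varnothing_0,\varnothing_1,\dots$, in which $\varnothing_{j+1}$ is the parent of $\varnothing_j$. Independent copies $\T_j^-$ and $\T_j^+$ of $\T^c$ are rooted at $\varnothing_j$, one on each side. Put $\T^\pm=\bigcup_j\T_j^\pm$.
\item The edges carry independent displacements $X(e)$ of law $\theta$. We set $V(\varnothing_0)=0$, and $V(v)-V(w)=X(e)$ if $e$ joins $v$ to its parent $w$. This is the orientation used in \cite{LL2}.
\item The contour $(u_i)_{i\in\z}$ runs around $\T^\infty$, through $\T^-$ at negative times and $\T^+$ at positive times, with $u_0=\varnothing_0$. We write $V(i)=V(u_i)$, $V[i,j]=\{V(l):i\le l\le j\}$, and so on.
\end{enumerate}
With $\xi_i=\1_{\{V(i)\notin V(-\infty,i)\}}$, the object of study is the stationary sum
\[
Y_n=\xi_1+\dots+\xi_n=\#\big(V[1,n]\setminus V(-\infty,0]\big).
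\]
Let $\F_0$ be generated by $\T^-$ and its displacements. Write $\br Z=Z-\e Z$, and let ${\tt g}_\kappa$ have law $\mathcal N(0,\kappa)$. For simple random walk steps, \cite[Theorem 1.1]{BH} states that $\Var(Y_n)/n\to\kappa>0$ if $d>8$, and that if $d>16$,
\begin{equation}\label{BH}
\e\big[\varphi(\br{Y_n}/\sqrt n)\mid\F_0\big]\longrightarrow\e\varphi({\tt g}_\kappa)\quad\text{in }L^1
\end{equation}
for every continuous $\varphi$ of at most quadratic growth. The proof uses the criterion of Dedecker and Merlev\`ede \cite{DM}, which gives no rate, and we know of no rate in the literature. Define
\begin{align*}
\Delta_n^0&=\e\sup_x\big|\p(\br{Y_n}\le x\sqrt n\mid\F_0)-\p({\tt g}_\kappa\le x)\big|,\\
\Delta_n&=\sup_x\big|\p(\br{Y_n}\le x\sqrt n)-\p({\tt g}_\kappa\le x)\big|,\\
\Lambda_n&=\sup_{y\in\z}\Big|\p(Y_n=y)-(2\pi\kappa n)^{-1/2}e^{-(y-\e Y_n)^2/(2\kappa n)}\Big|.
\end{align*}

\begin{theorem}\label{main}
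Assume \eqref{hyp} and $d\ge7$. There is $\kappa=\kappa_\theta>0$ such that the following holds as $n\to\infty$.
\begin{enumerate}
\item[(i)] If $d\ge9$, then
\[
\Delta_n^0\asymp n^{-1/4},\qquad \Delta_n\asymp n^{-1/2},\qquad \Lambda_n=O(n^{-1}),\qquad \Var(Y_n)=\kappa n+O(\sqrt n).
\]
\item[(ii)] If $d=8$, then $\Delta_n^0\asymp n^{-1/4}$, and the other three estimates hold up to a factor $n^{o(1)}$.
\item[(iii)] If $d=7$, then $\Delta^0_n=n^{-1/4+o(1)}$ and
\[
\Delta_n+\sqrt n\,\Lambda_n+|\kappa-\Var(Y_n)/n|\le n^{-1/4+o(1)}.
\]
For simple random walk steps in $\z^7$, moreover,
\begin{equation}\label{seven}
\kappa-\Var(Y_n)/n\gtrsim n^{-1/4},\qquad \Delta_n\gtrsim n^{-1/4}/\log n .
\end{equation}
\end{enumerate}
\end{theorem}

Throughout the paper we fix any $\alpha\in(0,\frac12)$ if $d=7$, any $\alpha\in(\frac34,1)$ if $d=8$, and $\alpha=\frac98$ if $d\ge9$. We put
\[
\rho_n=\max(1,n^{(1-\alpha)/2}),\qquad\eta_n=\max(n^{1/4},\rho_n).
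\]
For $|\tau|\le\pi$ we always write $t=\tau\sqrt n$. Let $\varepsilon_n(t)=n^{-1/2}|t|e^{-bt^2}+n^{-1}\min(1,t^2)$, where $b>0$ is a small constant that may decrease from line to line. We will find $\kappa>0$ such that
\begin{align}
|\Var(Y_n)-\kappa n|&\lesssim\sqrt n\,\rho_n,\label{var}\\
\big|\e e^{\ii\tau\br{Y_n}}-e^{-\kappa t^2/2}\big|&\lesssim\rho_n\,\varepsilon_n(t),\label{fa}\\
\big\|\e[e^{\ii\tau\br{Y_n}}\mid\F_0]-e^{-\kappa t^2/2}\big\|_1&\lesssim\eta_n\,\varepsilon_n(t),\label{fb}\\
\Delta_n^0&\gtrsim\sqrt n\,\eta_n^{-3}\quad\text{for large $n$}.\label{low}
\end{align}
Together with \eqref{seven}, these estimates prove the theorem. Indeed, by Esseen's inequality \cite[XVI.3]{Fe}, a law with characteristic function $\chi$ is at Kolmogorov distance $\lesssim T^{-1}+\int_{-T}^T|\chi(t)-e^{-\kappa t^2/2}|\,dt/|t|$ from $\mathcal N(0,\kappa)$. With $T=\pi\sqrt n$ we get $\Delta_n\lesssim\rho_n/\sqrt n$ and $\Delta_n^0\lesssim\eta_n/\sqrt n$. Fourier inversion gives $\Lambda_n\lesssim\rho_n/n$. Finally, $\Delta_n\gtrsim n^{-1/2}$ because $Y_n$ is an integer.

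Our starting point is an exact identity. It writes $\br{Y_n}$ as a martingale, plus two centered sums along the geodesic from $u_0$ to $u_n$, plus a small error. The geodesic has length of order $\sqrt n$, so these two sums have size $n^{1/4}$, which accounts for the conditional rate. To reach $n^{-1/2}$, we show that they are almost orthogonal to functions of $Y_n$. For one of them this needs a second martingale, running backwards in time. The factor $e^{-bt^2}$ comes from applying the resulting bound to the average of $Y_n$ and a copy in which some leaves are resampled.

\begin{remark}
(i) The martingale, divided by $\sqrt n$, is bounded in $L^4$, so $(\br{Y_n}^2/n)$ is uniformly integrable. Hence Theorem \ref{main} implies \eqref{BH} for all $d\ge7$. This is the range in which linear variance is conjectured in \cite[Remark 1(i)]{BH}.

(ii) We do not identify the factors $n^{o(1)}$ in dimensions $7$ and $8$. We also do not treat $d\le6$, or other offspring laws.

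(iii) Truncation in the graph distance, and the independence it creates, are taken from \cite{BH}. Martingale approximation of stationary sums goes back to Gordin \cite{Go}; see also \cite{MW}. Extracting independent Bernoulli variables is a classical route to local limit theorems \cite{Mc,PP}, and Section \ref{s:swap} is close in spirit to the use of ``bad points'' in \cite{BH}, which follows \cite{ASS}.
\end{remark}

Section \ref{s:pre} contains the moment estimates and the truncation. The two martingales are constructed in Section \ref{s:mart}. We prove \eqref{var} in Section \ref{s:smooth}, \eqref{fa} and \eqref{fb} in Section \ref{s:swap}, and the lower bounds in Section \ref{s:low}.

Constants in $\lesssim$ may depend on $\theta$, $\alpha$, the order of a moment and the functional considered, but not on $n$, $t$, positions or truncation levels. We write $O_2(x)$ for a random variable of $L^2$ norm $\lesssim x$. The graph distance is $\d$, and $S_j=V(\varnothing_j)$.

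\section{Preliminaries}\label{s:pre}

\subsection{The contour process}
We give every edge a second, independent displacement $X'(e)$ of law $\theta$, which is used only in Section \ref{s:swap}. Put $\epsilon_i=1$ if $u_i$ is a child of $u_{i-1}$, and $\epsilon_i=-1$ otherwise. The \emph{letter} at time $i$ consists of $\epsilon_i$ and, if $\epsilon_i=1$, the pair $(X,X')$ of the edge just crossed. Since $\mu$ is geometric, the letters are i.i.d., and they determine the whole configuration. Let $\F_i$ be generated by the letters up to time $i$. This adds the second displacements to $\F_0$, which does not affect the conditional law of $Y_n$. Let $\G$ be generated by the letters after time $0$, that is, by the trees $\T_j^+$ with their displacements.

Let $C_0=0$ and $C_i-C_{i-1}=\epsilon_i$. For $i\ge0$, the distance from $u_i$ to the spine is $H_i=C_i-\min_{[0,i]}C$. The vertex $u_n$ lies in $\T^+_K$, where
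\[
K=-\min_{[0,n]}C .
\]
The event $\{K\ge j\}$ is determined by $(\T^+_l)_{l<j}$ and has probability at most $e^{-j^2/2n}$. We use the following elementary bounds \cite[Lemmas 2.2 and 2.3]{BH}, valid for all $q,k,n\ge1$:
\begin{gather}
\big\|\#\{i\in\z:\d(u_0,u_i)\le k\}\big\|_q\lesssim k^2,\qquad\big\|\#\{i\in\z:\d(u_0,u_i)=k\}\big\|_q\lesssim k,\label{ball}\\
\e(1+\d(u_0,u_n))^{-3}\lesssim n^{-3/2}\log(1+n).\label{dist}
\end{gather}

The reversed contour $(u_{n-i})_{i\in\z}$ describes the mirror image of the tree seen from $u_n$, which has the law of the original configuration. For a functional $Z$, we write $Z^*$ for its value on this reversed configuration. Thus $C_n^*=-C_n$ and $K^*=K+C_n$.

\subsection{Estimates on the tree-indexed walk}
Let $g=\sum_{l\ge0}\theta^{*l}$. For $y\in\z^d$ define
\begin{align*}
U_j(k,y)&=\sum_{v\in\T^\infty:\ \d(v,\varnothing_j)\ge k}g(V(v)-S_j-y),\\
Q_j(m,y)&=\#\{(v,w)\in\T_j^+\times\T^-:\ \d(v,\varnothing_j)\le m,\ V(v)=V(w)+y\}.
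\end{align*}

\begin{lemma}\label{l:mom}
The following bounds are uniform in $j$ and $y$.
\begin{enumerate}
\item $\|U_j(0,y)\|_q\lesssim1$ for every $q\ge1$.
\item There is $r>2$ such that $\|U_j(k,y)\|_r\lesssim k^{-\alpha}$ for $k\ge1$.
\item For $m\ge2$, $\e Q_j(m,y)^2\lesssim1$ if $d\ge8$, and $\e Q_j(m,y)^2\lesssim\log m$ if $d=7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal U$ be a half-line with an independent copy of $\T^c$ at each vertex. Seen from $\varnothing_j$, each of $\T^\pm$ is covered by two copies of $\mathcal U$, one for each direction along the spine. It suffices to treat one copy. Write $P_l$ for the law of any sum of $l$ independent variables, each distributed as $X$ or as $-X$. By \eqref{heat}, $\|P_l\|_{\ell^s}\lesssim(1+l)^{-\frac d2(1-\frac1s)}$. Since $d>6$, both $\sum_l\|P_l\|_{\ell^{3/2}}$ and $\sum_l(1+l)\|P_l\|_{\ell^3}$ are finite.

(1) Let $m_q(x)$ be the $q$-th moment of $\sum_{v\in\T^c}g(V(v)-y)$ when the root is at $x$. We claim that $\|m_q\|_{\ell^3}\lesssim1$. For $q=1$ this is the second series above. For $q\ge2$, decompose a $q$-tuple of vertices at its last common ancestor. Since $\mu$ has all moments, $g(z-y)\le m_1(z)$ and $\sum_x\theta(x)m_{q'}(z+x)\le2m_{q'}(z)$, we obtain
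\[
m_q(x)\lesssim\sum_zg(z-x)\sum_{l\ge2}\ \sum_{q_1+\dots+q_l=q}m_{q_1}(z)\cdots m_{q_l}(z),
\]
with all $q_i\ge1$. By induction each product is bounded in $\ell^{3/2}$, and Young's inequality $\ell^{3/2}*\ell^{3/2}\subset\ell^3$ proves the claim. From any starting point, the expected sum of $m_q$ along the half-line is at most $\|g\|_{\ell^{3/2}}\|m_q\|_{\ell^3}$. Expanding the $q$-th power and using the Markov property along the half-line gives (1).

(2) Two vertices and the root span a tripod. The expected number of pairs of vertices with prescribed leg lengths is $O(1)$ in $\T^c$. In $\mathcal U$ it is at most a constant times the number of vertices of the tripod, as one must choose where the half-line leaves it. Moreover, three independent walks of lengths $l,l',l''$ end at the same site with probability $\lesssim(\ell_2\ell_3)^{-d/2}$, whatever their starting points. Here $\ell_1\le\ell_2\le\ell_3$ are the numbers $1+l,1+l',1+l''$ in increasing order.

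Expand both factors $g$ in $U_j(k,y)^2$. Let $l$ be the length of the leg at the root, and let $l',l''$ be the lengths of the other legs, prolonged by the walks coming from $g$. Then
\[
\e U_j(k,y)^2\lesssim\sum_{l+l'\ge k,\ l+l''\ge k}(1+l')(1+l'')\,\ell_3\,(\ell_2\ell_3)^{-d/2}.
\]
The terms with $\ell_2\ge k/2$ contribute $\lesssim\sum_{\ell_3\ge\ell_2\ge k/2}(\ell_2\ell_3)^{2-d/2}\lesssim k^{6-d}$. In the other terms $\ell_3=1+l\ge k/2$, and they contribute $\lesssim k^{2-d/2}\sum_{\ell\le k}\ell^{3-d/2}$. The total is $\lesssim k^{-1}$, $k^{-2}\log(1+k)$ or $k^{-5/2}$, for $d=7$, $d=8$ or $d\ge9$. Interpolation with (1) gives (2).

(3) The two branch points, one in $\T_j^+$ and one in $\mathcal U$, are joined by three independent walks. A walk of length $l$ can be split between the two trees in at most $1+l\wedge m$ ways. Hence
\[
\e Q_j(m,y)^2\lesssim\sum_{\ell_3}(\ell_3\wedge m)\,\ell_3^{1-d/2}\sum_{\ell_2\le\ell_3}(\ell_2\wedge m)^2\ell_2^{1-d/2},
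\]
which has the stated order.
\end{proof}

\begin{lemma}\label{l:free}
There is a path $0=s_0,s_1,\dots,s_m=x_0$, with $m\ge2$ and steps in the support of $\theta$, such that $x_0\notin\{s_0,\dots,s_{m-1}\}$ and $\inf_j\p(S_j+x_0\notin V(\T^\infty))>0$.
\end{lemma}

\begin{proof}
The tree seen from $\varnothing_j$ grows stochastically with $j$. So $\p(S_j+x\in V(\T^\infty))$ increases to a limit $\varpi(x)$, and $\sum_xg(x)\varpi(x)<\infty$ by Lemma \ref{l:mom}. For a walk $S'$ with step law $\theta$, it follows that $\p(\varpi(S'_m)=1)\to0$. By transience, the probability that $S'_m$ is a new site stays bounded away from zero.
\end{proof}

\subsection{Truncation}
A random variable is \emph{$k$-local at $j$} if it is a function of the ball of radius $k$ around $\varnothing_j$. This ball consists of the spine edges within distance $k$ and the trees $\T_l^\pm$ cut at generation $k-|l-j|$, with their displacements. For a functional $F=F_0$, we write $F_i$ for its shift by time $i$.

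\begin{definition}
An $\F_0$-measurable variable $F$ is \emph{quasi-local} if there are $r>2$ and $\F_0$-measurable variables $F^{(k)}$, $k$-local at $0$ and bounded in every $L^q$, such that $\|F-F^{(k)}\|_r\lesssim k^{-\alpha}$.

A sequence $\gamma=(\gamma_j)_{j\ge0}$ is a \emph{spine family} if there are $r>2$ and variables $\gamma_j^{(k)}$, $k$-local at $j$ and bounded in $L^r$, such that $\|\gamma_j-\gamma_j^{(k)}\|_r\lesssim k^{-\alpha}$. We require $\gamma_j^{(k)}$ to be the same function of the ball for all $j>k$.
\end{definition}

Sums, products and backward shifts of quasi-local variables are quasi-local. From now on, \emph{sums over $k$ run over the powers of two}. We write $F=\sum_kF^{[k]}$ with $F^{[1]}=F^{(1)}$ and $F^{[k]}=F^{(k)}-F^{(k/2)}$, and similarly for $\gamma_j$. Note that
\begin{equation}\label{sums}
\sum_k(k\wedge\sqrt n)\,k^{-\alpha}\lesssim\rho_n,\qquad n^{1/4}\sum_k(k\wedge\sqrt n)^{1/2}k^{-\alpha}\lesssim\eta_n .
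\end{equation}

\begin{lemma}\label{l:var}
If $F$ is quasi-local, then $\sum_{i=1}^n\br{F_i}=O_2(\sqrt n\rho_n)$. If $F$ is quasi-local with $\alpha$ replaced by $(1+\alpha)/2$, the sum is $O_2(\sqrt{n\rho_n})$.
\end{lemma}

\begin{proof}
Let $G=\br{F^{[k]}}$ and $i>0$. If $\d(u_0,u_i)>2k$, the $k$-ball around $u_i$ misses $\T_0^-,\dots,\T_k^-$. So, as in \cite[Lemma 3.2]{BH}, $G_0$ is independent of $G_i\1_{\{\d(u_0,u_i)>2k\}}$. By $2|G_0G_i|\le G_0^2+G_i^2$, stationarity and \eqref{ball},
\[
\sum_{i\in\z}|\e G_0G_i|\le\e\big[G_0^2\,\#\{i:\d(u_0,u_i)\le2k\}\big]\lesssim k^2\|G\|_r^2 .
\]
Thus $\|\sum_{i=1}^nG_i\|_2\lesssim\sqrt n\,(k\wedge\sqrt n)\|G\|_r$. Now sum over $k$.
\end{proof}

Let $\Theta_j^\pm=\sum_{|l-j|\le k}(2\#\T_l^\pm-1)$ be the time needed to go through these trees.

\begin{lemma}\label{l:time}
Let $r>2$. If $F$ is $k$-local at $j$, then $\e[F^2(\Theta_j^\pm\wedge n)]\lesssim k\sqrt n\|F\|_r^2$. If $F$ is $k$-local at $0$, then
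\begin{equation}\label{near}
\sum_{i=1}^n\e[F_i^2;\,H_i\le k]\lesssim(k\wedge\sqrt n)\sqrt n\,\|F\|_r^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ and $B'$ be the numbers of vertices in the ball and on its boundary. Given the ball, the rest of the trees counted in $\Theta_j^\pm$ consists of copies of $\T^c$ rooted on the boundary. As $\e[\#\T^c\wedge n]\lesssim\sqrt n$, the conditional mean of $\Theta_j^\pm\wedge n$ is $\lesssim B\wedge n+B'\sqrt n\le(\sqrt B+B')\sqrt n$. By \eqref{ball}, $\|\sqrt B+B'\|_q\lesssim k$, and H\"older's inequality gives the first claim. By stationarity, the left side of \eqref{near} is at most $\e[F^2(\Theta_0^-\wedge n)]$.
\end{proof}

For a spine family $\gamma$, let $\bar\gamma^{[k]}$ be the common mean of $\gamma_j^{[k]}$ for $j>k$, and let $\bar\gamma=\sum_k\bar\gamma^{[k]}$. Put
\begin{gather*}
\Sigma_n(\gamma)=\sum_{j<K}(\gamma_j-\bar\gamma),\qquad W^k=\sum_{j>k}\br{\gamma_j^{[k]}}\1_{\{K\ge j-k\}},\\
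B_n(\gamma)=\sum_{k\le\sqrt n}\ \sum_{j\le k\text{ or }|j-K|\le k}|\gamma_j^{[k]}|+\sum_{k>\sqrt n}\ \sum_{j\le K+\sqrt n}|\gamma_j^{[k]}|.
\end{gather*}

\begin{lemma}\label{l:spine}
We have $B_n(\gamma)=O_2(\rho_n)$, $W^k=O_2(n^{1/4}k^{1/2-\alpha})$ and
\[
\Sigma_n(\gamma)=\sum_{k\le\sqrt n}W^k+O_2(\rho_n)=O_2(\eta_n).
\]
\end{lemma}

\begin{proof}
Let $T_l$ be the first time $i\ge0$ with $u_i=\varnothing_l$. For $j>k$, the condition $|j-K|\le k$ means $n-\Theta_j^+<T_{j-k}\le n$. The time $T_{j-k}$ is independent of $(\gamma_j^{[k]},\Theta_j^+)$, whose law does not depend on $j$. Also $\sum_l\p(T_l=i)\le\p(H_i=0)\lesssim(1+i)^{-1/2}$, and the sum of this bound over $i\in(n-\Theta,n]\cap[0,n]$ is $\lesssim(\Theta\wedge n)/\sqrt n$. Lemma \ref{l:time} therefore gives
\[
\e\sum_{j>k}|\gamma_j^{[k]}|^2\1_{\{|j-K|\le k\}}\lesssim k^{1-2\alpha}.
\]
By Cauchy--Schwarz, a level $k\le\sqrt n$ contributes $O_2(k^{1-\alpha})$ to $B_n(\gamma)$. A level $k>\sqrt n$ has $L^2$ norm $\lesssim k^{-\alpha}\sum_j\p(K\ge j-\sqrt n)^{1/2-1/r}\lesssim\sqrt n\,k^{-\alpha}$. So $B_n(\gamma)=O_2(\rho_n)$ by \eqref{sums}.

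The difference $\Sigma_n(\gamma)-\sum_{k\le\sqrt n}W^k$ is bounded by $B_n(\gamma)$ plus the same expression with $\bar\gamma^{[k]}$ in place of $\gamma_j^{[k]}$. Finally, $\gamma_j^{[k]}$ is independent of the trees of index less than $j-k$ and of the spine edges between them. Hence terms of $W^k$ more than $2k$ apart are orthogonal, and $\e(W^k)^2\lesssim k^{1-2\alpha}\,\e[K+1]$.
\end{proof}

\section{Martingale approximation in both directions of time}\label{s:mart}

\begin{definition}
A \emph{regular martingale} is a sum $M_n=D_1+\dots+D_n$, where $D_0$ is quasi-local and $\e[D_0\mid\F_{-1}]=0$. A sequence $(Z_n)$ is \emph{admissible} if there are regular martingales $M,N$ and spine families $\gamma,\gamma'$ such that
\begin{align}
Z_n&=M_n+\Sigma_n(\gamma)+\Sigma_n(\gamma')^*+O_2(\rho_n),\label{fw}\\
Z_n&=N_n^*+O_2(\eta_n).\label{bw}
\end{align}
\end{definition}

Admissible sequences form a vector space. By Lemma \ref{l:spine}, \eqref{fw} implies $Z_n=M_n+O_2(\eta_n)$.

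\begin{proposition}\label{p:adm}
The sequence $(\br{Y_n})$ is admissible.
\end{proposition}

\subsection{The forward martingale}
Consider the walk indexed by $\T^c$ and started at $0$. Let $p(x)$ be the probability that it visits $x$, and $h(x)$ the probability that a vertex other than the root does. Put $\bar p=\theta*p$. These three functions are at most $g$. The generating function of $\mu$ gives
\begin{equation}\label{hp}
1-h=\frac1{1+\bar p},\qquad1-p(x)=\1_{\{x\ne0\}}(1-h(x)).
\end{equation}
Set $a_1=\sum_x(\bar p-h)(x)=\sum_x\bar p(x)h(x)<\infty$ and $a_2=1-h(0)$.

Write $w\prec v$ if $w$ is a strict ancestor of $v$. For $v\preceq u_i$, define
\[
\gamma^i(v)=\sum_xh(x-V(v))\Big[1-\1_{\{x\notin V(-\infty,i]\}}\prod_{w\prec v}\big(1-h(x-V(w))\big)\Big],
\]
and put $\gamma^i(v)=0$ for the other vertices. Define also
\[
q_i(x)=\p(x\notin V(\T^\infty)\mid\F_i)=\1_{\{x\notin V(-\infty,i]\}}\prod_{w\preceq u_i}\big(1-h(x-V(w))\big),\qquad i\ge0,
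\]
\[
p_i(x)=\begin{cases}p(x-V(i)),&\epsilon_i=1,\\ \bar p(x-V(i-1)),&\epsilon_i=-1,\end{cases}
\qquad\Phi_i=\sum_xp_i(x)(1-q_{i-1}(x)).
\]
The sequence $(\Phi_i)$ is stationary, and we extend it to $i\le0$ by shifts. Note that $\e[\epsilon_i\Phi_i\mid\F_{i-1}]=0$.

Let $\gamma_j^-=\gamma^0(\varnothing_j)$. Define $\gamma_j^{-,(k)}$ by keeping, in the indicator and in the product, only the vertices within distance $k$ of $\varnothing_j$. Now $h(x-S_l)$ is at most the conditional mean number of non-root vertices of $\T_l^+$ at $x$. Therefore
\[
\gamma_j^-\le\e[U_j(0,0)\mid\F_0],\qquad0\le\gamma_j^--\gamma_j^{-,(k)}\le\e[U_j(k,0)\mid\F_0].
\]
By Lemma \ref{l:mom}, $\gamma^-$ is a spine family. So is the family $\gamma^+$ obtained by exchanging $\T^-$ and $\T^+$, and $\bar\gamma^+=\bar\gamma^-$. The same bounds, with $U_0(\cdot,y)$, apply to $\sum_xp(x-y)(1-q_0(x))$ uniformly in $y$. Hence $\Phi_0$ is quasi-local.

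\begin{lemma}\label{l:id}
Almost surely, for every $i\ge1$,
\[
\xi_i=\frac{a_2-a_1}2+\epsilon_i\Big(\frac{a_1+a_2}2-\Phi_i\Big)+\sum_v\big(\gamma^i(v)-\gamma^{i-1}(v)\big).
\]
\end{lemma}

\begin{proof}
If $\epsilon_i=-1$, then $\xi_i=0$ and the last sum equals $-\gamma^{i-1}(u_{i-1})$. Since $h=\bar p(1-h)$, with $z=V(i-1)$ we have
\[
\gamma^{i-1}(u_{i-1})=\sum_x\big(h(x-z)-\bar p(x-z)q_{i-1}(x)\big)=\Phi_i-a_1 .
\]
This proves the identity in that case.

If $\epsilon_i=1$, put $z=V(i)$. The new vertex contributes
\[
\gamma^i(u_i)=\sum_xh(x-z)\big(1-\1_{\{x\ne z\}}q_{i-1}(x)\big)=\Phi_i-a_2+q_{i-1}(z).
\]
A vertex $v\prec u_i$ contributes $\xi_i\,h(z-V(v))\prod_{w\prec v}(1-h(z-V(w)))$. As $\sum_{v\prec u_i}h(z-V(v))<\infty$ by \eqref{heat}, these terms telescope to $\xi_i-q_{i-1}(z)$. The last sum in the statement is thus $\xi_i+\Phi_i-a_2$, as required.
\end{proof}

\begin{proof}[Proof of \eqref{fw} for $\br{Y_n}$]
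Put $c=(a_2-a_1)/2$ and $\lambda=\bar\gamma^-+(a_1+a_2)/2$. Then
\begin{equation}\label{M}
M_n=\sum_{i=1}^n\epsilon_i(\lambda-\Phi_i)
\end{equation}
is a regular martingale. The value of $\gamma^n$ at the $j$-th ancestor of $u_n$ is $(\gamma_j^+)^*$, and the $K^*$-th ancestor is $\varnothing_K$. Summing Lemma \ref{l:id} and using $K^*-K=C_n$, we get
\[
Y_n=cn+M_n+\Sigma_n(\gamma^+)^*-\Sigma_n(\gamma^-)+\sum_{j\ge0}J_j,\qquad J_j=(\gamma^n-\gamma^0)(\varnothing_{K+j}).
\]
It is enough to show that $\sum_jJ_j=O_2(\rho_n)$. Indeed $\e Y_n$ is linear in $n$, so it must then equal $cn$.

The vertices discovered during $[1,n]$ are at distance more than $j$ from $\varnothing_{K+j}$. The levels $k\le j$ therefore cancel in $J_j$, and
\[
\sum_{j\le\sqrt n}|J_j|\le B_n(\gamma^-)+B_n(\gamma^+)^*=O_2(\rho_n).
\]
For $j>\sqrt n$ we use $0\le J_j\le\sum_{i=1}^ng(V(i)-S_{K+j})$. The increment $S_{K+j}-S_K$ is a $j$-step walk independent of $S_K$ and $(V(i))_{1\le i\le n}$. By \eqref{heat} and \eqref{ball},
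\begin{align*}
\e J_j^2&\lesssim j^{-d/2}\sum_{i,i'=1}^n\e\sum_yg(V(i)-y)g(V(i')-y)\lesssim j^{-d/2}\sum_{i,i'=1}^n\e(1+\d(u_i,u_{i'}))^{2-d/2}\\
&\lesssim j^{-d/2}\,n\sum_k(k^2\wedge n)k^{2-d/2}\lesssim j^{-d/2}\,n\rho_n .
\end{align*}
Hence $\sum_{j>\sqrt n}\|J_j\|_2\lesssim n^{1-d/8}\sqrt{\rho_n}\le\rho_n$.
\end{proof}

\subsection{The backward martingale}
Let $I_n=\#(V[0,n]\cap V(-\infty,0])$.

\begin{lemma}\label{l:I}
There is $\upsilon>0$ such that $I_n=\upsilon K+O_2(\eta_n)$.
\end{lemma}

\begin{proof}
Let $E_j=V(\T^-)\setminus\bigcup_{l<j}V(\T_l^+)$. Let $\iota_j$ be the number of sites of $E_j$ visited by the first $n^3$ generations of $\T_j^+$. Then $\sum_{j<K}\iota_j\le I_n\le\sum_{j\le K}\iota_j$. Let $\bar\iota_j$ be the conditional mean of $\iota_j$ given $\F_0$ and the trees $(\T_l^+)_{l<j}$ with their displacements. We have $\iota_j\le Q_j(n^3,0)$, and this bound is independent of $\{K\ge j\}$. By orthogonality of martingale differences and Lemma \ref{l:mom}(3),
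\[
\e\iota_K^2+\e\Big(\sum_{j\le K}(\iota_j-\bar\iota_j)\Big)^2\le2\sum_j\p(K\ge j)\,\e Q_j(n^3,0)^2\lesssim\eta_n^2 .
\]

Put $\gamma_j=\sum_{x\in E_j}p(x-S_j)$. Then
\[
0\le\gamma_j-\bar\iota_j\le\sum_{w\in\T^-}\sum_{l>n^3}\theta^{*l}(V(w)-S_j).
\]
The right side is independent of $K$, is bounded in $L^4$, and has mean $\lesssim n^{-3/2}$ by \eqref{heat}. It is therefore $O_2(n^{-1/2})$, and $I_n=\sum_{j\le K}\gamma_j+O_2(\eta_n)$.

Truncating $\gamma_j$ at distance $k$ changes it by at most $U_j(k,0)$, so $\gamma$ is a spine family. As $|\gamma_K|\le B_n(\gamma)$, Lemma \ref{l:spine} gives the claim with $\upsilon=\bar\gamma$. Finally $\upsilon>0$, because $I_n\ge\#\{S_0,\dots,S_K\}$ and $S$ is transient and independent of $K$.
\end{proof}

Since $Y_n+I_n=\#V[0,n]=Y_n^*+I_n^*$, Lemma \ref{l:I} gives $Y_n=Y_n^*-\upsilon C_n^*+O_2(\eta_n)$. So \eqref{bw} holds for $\br{Y_n}$ with
\begin{equation}\label{N}
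N_n=M_n-\upsilon C_n .
\end{equation}
This completes the proof of Proposition \ref{p:adm}. We put $\kappa=\e(\lambda-\Phi_0)^2$; its positivity is proved in Section \ref{s:swap}.

\section{Gaussian approximation of admissible sequences: proof of \eqref{var}}\label{s:smooth}

The next proposition contains \eqref{var}.

\begin{proposition}\label{p:smooth}
Let $(Z_n)$ be admissible, and let $\sigma^2=\e M_1^2$ with $M$ as in \eqref{fw}. Then, for $|\tau|\le\pi$,
\[
|\e Z_n^2-\sigma^2n|\lesssim\sqrt n\,\rho_n,\qquad\big|\e e^{\ii\tau Z_n}-e^{-\sigma^2t^2/2}\big|\lesssim|t|(1+|t|)^4\frac{\rho_n}{\sqrt n}.
\]
\end{proposition}

In the three lemmas below, $M$ is any regular martingale, with increments $D_i$ of variance $\sigma^2$. Put $\E_i=\exp(\ii\tau M_i-\sigma^2\tau^2(n-i)/2)$, so that $|\E_i|\le1$. Define $\mathcal R$ by
\begin{equation}\label{ito}
e^{\ii\tau M_n}=e^{-\sigma^2t^2/2}+\ii\tau\sum_{i=1}^n\E_{i-1}D_i+\mathcal R .
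\end{equation}

\begin{lemma}\label{l:R}
We have $|\e\mathcal R|\lesssim(t^2+t^4)\rho_n/\sqrt n$. If $d\ge8$, then also $\|\mathcal R\|_2\lesssim(t^2+t^4)n^{-1/4}$.
\end{lemma}

\begin{proof}
Let $A_i=\sum_{j=1}^i(D_j^2-\sigma^2)$. By Taylor's formula,
\[
\E_i-\E_{i-1}=\E_{i-1}\Big(\ii\tau D_i-\frac{\tau^2}2(A_i-A_{i-1})\Big)+O\big(|\tau|^3(1+|D_i|^3)\big).
\]
Moreover $\sum_i\E_{i-1}(A_i-A_{i-1})=\E_nA_n-\sum_iA_i(\E_i-\E_{i-1})$. Expanding $\E_i-\E_{i-1}$ once more, to first order, we find
\[
\mathcal R=\frac{\ii\tau^3}2\sum_iA_{i-1}\E_{i-1}D_i+O\Big(\tau^2|A_n|+|\tau|^3\sum_i(1+|D_i|^3)+\tau^4\sum_i|A_i|(1+D_i^2)\Big).
\]
The first sum is a martingale, and $\|A_i\|_2\lesssim\sqrt n\rho_n$ by Lemma \ref{l:var}. This gives the first bound. If $d\ge8$, then $\|A_i\|_2\lesssim n^{5/8}$ and $\|A_i\|_4\lesssim n$, so $\|A_i\|_r\lesssim n^{3/4}$ for some $r>2$. H\"older's inequality now gives the second bound.
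\end{proof}

\begin{lemma}\label{l:G}
We have $M_n-\e[M_n\mid\G]=O_2(\eta_n)$. If $d\ge8$, then $\sum_{i=1}^n\e[D_i^2;H_i\le m]\lesssim m\sqrt n$ for all $m\ge1$.
\end{lemma}

\begin{proof}
The variables $D_i-\e[D_i\mid\G]$ are martingale differences, and $D_i^{[k]}\1_{\{H_i>k\}}$ is $\G$-measurable. By Minkowski's inequality, \eqref{near} and \eqref{sums},
\[
\|M_n-\e[M_n\mid\G]\|_2\le\sum_k\Big(\sum_{i=1}^n\e[(D_i^{[k]})^2;H_i\le k]\Big)^{1/2}\lesssim\eta_n .
\]
In the same way, the square root of the second sum in the statement is $\lesssim n^{1/4}\sum_k(k\vee m)^{1/2}k^{-\alpha}\lesssim n^{1/4}m^{1/2}$.
\end{proof}

The next lemma gains a factor $n^{1/4}$ over Cauchy--Schwarz when $d\ge9$.

\begin{lemma}\label{l:orth}
Let $d\ge8$ and let $\gamma$ be a spine family. Then
\[
\big|\e[\Sigma_n(\gamma)e^{\ii\tau M_n}]\big|\lesssim(1+|t|)^4\rho_n,\qquad\big|\e[\Sigma_n(\gamma)M_n]\big|\lesssim\sqrt n\,\rho_n .
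\]
\end{lemma}

\begin{proof}
For the first bound, by Lemma \ref{l:spine} and \eqref{sums}, it suffices to prove that
\[
|\e[W^ke^{\ii\tau M_n}]|\lesssim(1+|t|)^4k^{1-\alpha}.
\]
Put $\psi_j=\br{\gamma_j^{[k]}}$ and $\psi_j^0=\e[\psi_j\mid\F_0]$, which is again centered and $k$-local at $j$. Write $W^k=W'+W''$, where $W'$ is built from the $\psi_j^0$. As in Lemma \ref{l:spine}, both parts are $O_2(n^{1/4}k^{1/2-\alpha})$.

Since $K$ is $\G$-measurable and $\F_0$ is independent of $\G$, we have $\e[W'\mid\G]=0$. Lemma \ref{l:G} yields
\[
|\e[W'e^{\ii\tau M_n}]|\le|\tau|\,\|W'\|_2\,\|M_n-\e[M_n\mid\G]\|_2\lesssim|t|k^{1/2-\alpha}.
\]

On $\{K<j-k\}$ we have $\e[\psi_j\mid\F_n]=\psi_j^0$. Hence $\e[W''\mid\F_n]=L_n$, where
\[
L_i=\sum_{k<j\le n+k}\big(\e[\psi_j\mid\F_i]-\psi_j^0\big)
\]
is a martingale started at $0$. If $H_{i-1}>k$, the letter at time $i$ says nothing about the first $k$ generations of the trees $\T_l^+$, so $L_i=L_{i-1}$. By \eqref{ito}, Cauchy--Schwarz and the two preceding lemmas,
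\begin{align*}
|\e[W''e^{\ii\tau M_n}]|&\le|\tau|\sum_{i=1}^n\e|(L_i-L_{i-1})D_i|+\|L_n\|_2\|\mathcal R\|_2\\
&\le\|W''\|_2\Big(|\tau|\Big(\sum_{i=1}^n\e[D_i^2;H_i\le k+1]\Big)^{1/2}+\|\mathcal R\|_2\Big)\lesssim(1+|t|)^4k^{1-\alpha}.
\end{align*}
The second bound is proved in the same way, with $M_n=\sum_iD_i$ in place of \eqref{ito}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:smooth}]
If $d=7$, then $Z_n=M_n+O_2(\rho_n)$ and Lemma \ref{l:R} suffices. Let $d\ge8$, so that $\eta_n=n^{1/4}$. By Taylor's formula and \eqref{fw},
\[
\e e^{\ii\tau Z_n}=\e e^{\ii\tau M_n}+\ii\tau\,\e\big[(\Sigma_n(\gamma)+\Sigma_n(\gamma')^*)e^{\ii\tau M_n}\big]+O(|\tau|\rho_n+\tau^2\sqrt n).
\]
Since $M_n-N_n^*=O_2(n^{1/4})$, time reversal gives
\[
\e[\Sigma_n(\gamma')^*e^{\ii\tau M_n}]=\e[\Sigma_n(\gamma')e^{\ii\tau N_n}]+O(|t|).
\]
Now apply Lemma \ref{l:R} to $M$, and Lemma \ref{l:orth} to $M$ and $N$. Likewise,
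\[
\e Z_n^2=\sigma^2n+2\e[\Sigma_n(\gamma)M_n]+2\e[\Sigma_n(\gamma')N_n]+O(\sqrt n\rho_n),
\]
and Lemma \ref{l:orth} concludes the proof.
\end{proof}

\section{Proofs of \eqref{fa} and \eqref{fb}: resampling of leaves}\label{s:swap}

Let $\b$ be the last step of the path in Lemma \ref{l:free}, and let $\a$ be another atom of $\theta$. Consider a vertex with exactly two children, both of them leaves. The second leaf is called a \emph{switch} if the edge to the first leaf has $X=\a$ and its own edge has $(X,X')\in\{\a,\b\}^2$. This pair is the \emph{value} of the switch. Its \emph{target} is the position of its parent plus $\b$. Let $\s$ be the map which exchanges $X$ and $X'$ at every switch. It is a measure-preserving involution, and it commutes with time shifts.

\begin{lemma}\label{l:swap}
If $(Z_n)$ is admissible, then so is $(Z_n\circ\s)$.
\end{lemma}

\begin{proof}
The map $\s$ preserves $K$ and turns $k$-local variables into $(k+3)$-local ones. Hence $\Sigma_n(\gamma)\circ\s=\Sigma_n(\gamma\circ\s)$, and $\gamma\circ\s$ is a spine family.

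The letter at time $j$ after applying $\s$ is a function of the original letters at times $j-4,\dots,j+4$. So if $(D_j)$ are the increments of a regular martingale $M$, then $\widetilde D_j=D_j\circ\s$ is $\F_{j+4}$-measurable. Also $\e[\widetilde D_j\mid\F_{j-5}]=0$, because $\s$ is a measure-preserving involution. Put
\[
\widehat D_i=\sum_{|j-i|\le4}\big(\e[\widetilde D_j\mid\F_i]-\e[\widetilde D_j\mid\F_{i-1}]\big).
\]
Conditioning on $\F_0$ preserves $k$-locality, so $\widehat D_0$ is quasi-local. Thus $\sum_{i=1}^n\widehat D_i$ is a regular martingale, and it equals $M_n\circ\s+O_2(1)$.

The map induced by $\s$ on the reversed configuration has all the properties just used. This takes care of the starred terms in \eqref{fw} and \eqref{bw}.
\end{proof}

Let $\mathscr S$ record the whole configuration, including which vertices are switches, except for the values of the switches. Let $\mathscr S^+\supset\F_0$ record in addition the values of the switches visited at times $\le3$. Given either $\sigma$-field, the hidden displacements are i.i.d., and equal $\b$ with probability $\beta=\theta(\b)/(\theta(\a)+\theta(\b))$.

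A switch with $X=\a$ is never the first visitor of a site. So the event that $x$ is first visited during $[1,n]$ involves only those hidden displacements that belong to switches with target $x$. Given $\mathscr S$ or $\mathscr S^+$, the variable $Y_n$ is therefore a sum of independent Bernoulli variables, one for each site.

\begin{lemma}\label{l:v}
There is $\nu>0$ such that $v=\nu n+O_2(\sqrt{n\rho_n})$, both for $v=\Var(Y_n\mid\mathscr S)$ and for $v=\Var(Y_n\mid\mathscr S^+)$.
\end{lemma}

\begin{proof}
Let $\widehat V(i)$ be the target of $u_i$ if $u_i$ is a switch, and $V(i)$ otherwise. If there are exactly $m$ times $j\le i$ with $\widehat V(j)=x$, and $u_j$ is a switch for each of them, put $\phi_i(x)=(1-\beta)^m(1-(1-\beta)^m)$. Otherwise put $\phi_i(x)=0$. Let $F_i=(\phi_i-\phi_{i-1})(\widehat V(i))$ and $\mathcal D=\widehat V[1,n]\cap\widehat V(-\infty,0]$.

With at most one exception, each site $x\notin\mathcal D$ contributes $\phi_n(x)-\phi_0(x)$ to $v$. Hence
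\[
\Big|v-\sum_{i=1}^nF_i\Big|\le1+\#\mathcal D\le1+\sum_{y\in\{0,\pm(\b-\a)\}}\ \sum_{j\le K}Q_j(n,y).
\]
Since $Q_j$ is independent of $\{K\ge j\}$, the right side is $O_2(\sqrt{n\rho_n})$ by Lemma \ref{l:mom}(3).

The variable $F_{-2}$ is bounded and $\F_0$-measurable. Ignoring the vertices at distance more than $k$ from $u_{-2}$ changes it only if one of them lies in $V(-2)+\{0,\pm(\b-\a)\}$. By \eqref{heat} and \eqref{ball}, this has probability $\lesssim k^{2-d/2}$. As $(1+\alpha)/2<d/4-1$, the second part of Lemma \ref{l:var} applies. This proves the estimate, with $\nu=\e F_0$.

To see that $\nu>0$, take the path $s_0,\dots,s_{m-1}$ of Lemma \ref{l:free} and attach two leaves to its end, the second being a switch. With positive probability, the first letters after time $0$ describe this subtree. On that event, the rest of the configuration has its original law. So with positive probability there is a switch whose target is the position of no other vertex. Each site is visited finitely often. Hence for some $L$, with positive probability, all the times $j$ with $\widehat V(j)=\widehat V(0)$ lie in $[-L,L]$ and correspond to switches. By stationarity, $\e v\gtrsim n$ for large $n$.
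\end{proof}

For either $\sigma$-field, write the conditional characteristic function of $\br{Y_n}$ as $e^{\ii\tau\mathfrak m}\chi(\tau)$, where $\mathfrak m$ is the conditional mean. For $|\tau|\le\pi$, the characteristic function of a centered Bernoulli variable of variance $w$ is $e^{-w\tau^2/2}+O(w|\tau|^3)$, and its modulus is at most $e^{-2w\tau^2/\pi^2}$. Telescoping the product gives
\[
|\chi(\tau)-e^{-v\tau^2/2}|\lesssim v|\tau|^3e^{-2v\tau^2/\pi^2}.
\]
On $\{v\ge\nu n/2\}$ we deduce $|\chi(\tau)-e^{-\nu t^2/2}|\lesssim(n|\tau|^3+\tau^2|v-\nu n|)e^{-bt^2}$. The complementary event has probability $\lesssim\rho_n/n$, and there the difference is $\lesssim\min(1,t^2)$. Therefore
\begin{equation}\label{chi}
\e|\chi(\tau)-e^{-\nu t^2/2}|\lesssim\rho_n\,\varepsilon_n(t).
\end{equation}

\begin{proof}[Proof of \eqref{fa}]
The sequence $Z_n=(\br{Y_n}+\br{Y_n}\circ\s)/2$ is admissible by Lemma \ref{l:swap}. Given $\mathscr S$, the variables $Y_n$ and $Y_n\circ\s$ are i.i.d. Using \eqref{chi} at $\tau$ and at $\tau/2$, we obtain
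\begin{align*}
\e e^{\ii\tau\br{Y_n}}&=e^{-\nu t^2/2}\,\e e^{\ii\tau\mathfrak m}+O(\rho_n\varepsilon_n(t)),\\
\e e^{\ii\tau Z_n}=\e[e^{\ii\tau\mathfrak m}\chi(\tau/2)^2]&=e^{-\nu t^2/4}\,\e e^{\ii\tau\mathfrak m}+O(\rho_n\varepsilon_n(t)).
\end{align*}
Eliminate $\e e^{\ii\tau\mathfrak m}$ and apply Proposition \ref{p:smooth} to $Z_n$. The factor $e^{-\nu t^2/4}$ absorbs the powers of $t$, so
\[
\e e^{\ii\tau\br{Y_n}}=e^{-\nu t^2/4}\,\e e^{\ii\tau Z_n}+O(\rho_n\varepsilon_n(t))=e^{-(\sigma^2+\nu/2)t^2/2}+O(\rho_n\varepsilon_n(t)).
\]
Now fix $t$, let $n\to\infty$, and compare with Proposition \ref{p:smooth} for $\br{Y_n}$. This gives $\kappa=\sigma^2+\nu/2>0$.
\end{proof}

\begin{proof}[Proof of \eqref{fb}]
Let $Y_n'$ be computed from the same letters after time $0$ and an independent copy of the letters up to time $0$. It has the law of $Y_n$ and is independent of $\F_0$. By Lemma \ref{l:G} and Proposition \ref{p:adm},
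\begin{equation}\label{prime}
\|Y_n-Y_n'\|_2\lesssim\eta_n .
\end{equation}
The switches visited at times $\ge4$ are the same in the two configurations. Condition on $\mathscr S^+$ and on the new past, and apply \eqref{chi} to both variables. This gives
\[
\big\|\e[e^{\ii\tau\br{Y_n}}-e^{\ii\tau\br{Y_n'}}\mid\F_0]\big\|_1\lesssim e^{-\nu t^2/2}|\tau|\,\e|Y_n-Y_n'|+\rho_n\varepsilon_n(t)\lesssim\eta_n\varepsilon_n(t).
\]
We conclude by \eqref{fa}.
\end{proof}

\section{Lower bounds: proofs of \eqref{low} and \eqref{seven}}\label{s:low}

In this section $n$ is large.

\subsection{The conditional rate}
Let $f=\e[\br{Y_n}\mid\F_0]$, so tha $\|f\|_2\lesssim\eta_n$ by Proposition \ref{p:adm}. Let $Y_n^{j}\ge Y_n$ be obtained by reducing $\T_j^-$ to its root. Then
\[
\Cov\big(Y_n,\1_{\{\#\T_j^-=1\}}\big)=\tfrac12\,\e[Y_n^j-Y_n].
\]
In the notation of Lemma \ref{l:free}, $Y_n^j>Y_n$ when the following three independent events occur:
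\begin{enumerate}
\item both $\T_j^-$ and $\T_j^+$ consist of the path $s_0,\dots,s_m$;
\item no $\T_l^-$ with $l\ne j$ visits $S_j+x_0$;
\item the contour reaches $\varnothing_j$ during $[0,n-m]$.
\end{enumerate}
Their probabilities are bounded below, uniformly in $j\le\sqrt n$. The binomial variable $B=\#\{j\le\sqrt n:\#\T_j^-=1\}$ thus satisfies $\e[f\br B]\gtrsim\sqrt n$ and $\|\br B\|_4\lesssim n^{1/4}$. So $\|f\|_{4/3}\gtrsim n^{1/4}$. From $\|f\|_{4/3}^2\le\|f\|_1\|f\|_2$ we get $\|f\|_1\gtrsim\sqrt n/\eta_n$.

For $\delta>0$, the function $\varphi(x)=\arctan(\delta x)$ has total variation $\pi$, and
\[
|\varphi(x)-\varphi(x')-\delta(x-x')|\le\delta^2(|x|+|x'|)|x-x'|.
\]
By \eqref{prime} and \eqref{var},
\[
2\pi\Delta_n^0\ge\Big\|\e\Big[\varphi\Big(\frac{\br{Y_n}}{\sqrt n}\Big)-\varphi\Big(\frac{\br{Y_n'}}{\sqrt n}\Big)\,\Big|\,\F_0\Big]\Big\|_1\ge\frac{\delta\|f\|_1-O(\delta^2\eta_n)}{\sqrt n}.
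\]
Taking $\delta$ to be a small multiple of $\sqrt n/\eta_n^2$ proves \eqref{low}. \qed

\subsection{Simple random walk in dimension seven}
Choose $\alpha$ so that $\rho_n=\eta_n=n^{1/4+\delta}$ with $\delta=10^{-3}$. Recall from \cite[Chapter 4]{LaL} that $g(x)\sim\mathrm{const}\cdot|x|^{-5}$ and that its discrete gradient satisfies $|\nabla g(x)|\lesssim(1+|x|)^{-6}$. We have $p=g*(p-\bar p)$. The function $p-\bar p=a_2\1_{\{0\}}-\bar ph$ is $O(|x|^{-10})$. Its total mass is $2c$, which is positive since $\e Y_n=cn$ and $\kappa>0$. It follows that
\begin{equation}\label{grad}
p(x)\asymp(1+|x|)^{-5},\qquad|\nabla p(x)|\lesssim(1+|x|)^{-6}.
\end{equation}

\begin{lemma}\label{l:cov}
$\Cov(Y_n,Y_{2n}-Y_n)\gtrsim n^{3/4}$.
\end{lemma}

\begin{proof}
By time reversal, the covariance equals $\Cov(Y_n^*,\#E)$, where $E=V[-n,0)\setminus V[0,\infty)$. Put $w(x)=\p(x\in V[-n,0)\mid S)$. Given $\T^+$ and its displacements, $\#E$ has conditional mean
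\[
f^+=\sum_xw(x)\1_{\{x\notin V[0,\infty)\}}.
\]
The variable $\br{f^+}$ has the law of $f$. By \eqref{bw}, the covariance is therefore $\e[N_nf^+]+O(\eta_n^2)$.

Let $q_i^+(x)=\p(x\notin V[0,\infty)\mid\F_i)$. By \eqref{hp}, $q_i^+-q_{i-1}^+=-\epsilon_ip_iq_{i-1}^+$. With \eqref{M} and \eqref{N}, this gives
\[
\e[N_nf^+]=\sum_{i=1}^n\e[\Psi_i(\Phi_i+\upsilon-\lambda)],\qquad\Psi_i=\sum_xw(x)p_i(x)q_{i-1}^+(x),
\]
and also $\sum_i\|\Psi_i\|_2^2\le\Var(f^+)$. Hence $\sum_{i=1}^n\|\Psi_i\|_2\lesssim n^{3/4+\delta}$. Next, $\e[M_nC_n]=\e[N_n^*C_n]+o(n)=-\e[N_nC_n]+o(n)$, which means that $\lambda-\e\Phi_0=\upsilon/2$. So
\begin{equation}\label{split}
\e[N_nf^+]=\frac\upsilon2\sum_{i=1}^n\e\Psi_i+\sum_{i=1}^n\e[\Psi_i\br{\Phi_i}].
\end{equation}

We have $\e\Psi_i=\e\sum_{x\in E}\bar p(x-V(i-1))$ and $\e\#E=cn$. Also $\e|V(-j)-V(i-1)|^2\lesssim\sqrt n$ for $1\le i,j\le n$. So for a large constant $A$, the mean number of points of $E$ within distance $An^{1/4}$ of $V(i-1)$ is at least $cn/2$. By \eqref{grad}, the first term in \eqref{split} is $\gtrsim n^{3/4}$.

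It remains to show that the second term is $o(n^{3/4})$. By \eqref{grad},
\[
|\Psi_{i+1}-\Psi_i|\le\sum_xw(x)\big(|p_{i+1}-p_i|+p_ip_{i+1}\big)(x)\lesssim\sum_xw(x)(1+|x-V(i)|)^{-6}.
\]
Using \eqref{dist}, we get
\[
\sum_{i=1}^{n-1}\|\Psi_{i+1}-\Psi_i\|_1\lesssim\sum_{i,j=1}^n\e(1+\d(u_{-j},u_i))^{-3}\lesssim\sqrt n\log n .
\]
Interpolating with the $L^2$ bound gives $\sum_{i<n}\|\Psi_{i+1}-\Psi_i\|_{4/3}\lesssim n^{5/8+\delta}$. Cut $[1,n]$ into blocks of lengths between $m=\lfloor n^{1/10}\rfloor$ and $2m$. In each block, replace every $\Psi_i$ by the one of smallest $L^2$ norm. By Lemma \ref{l:var} and H\"older's inequality,
\[
\Big|\sum_{i=1}^n\e[\Psi_i\br{\Phi_i}]\Big|\lesssim m^{-1/2}\rho_m\,n^{3/4+\delta}+m\,n^{5/8+\delta}=o(n^{3/4}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{seven}]
By Lemma \ref{l:cov}, the sequence $\Var(Y_{2^jn})/(2^jn)$, $j\ge0$, increases to $\kappa$, and its first increment is $\gtrsim n^{-1/4}$. This is the first assertion. For the second, take $\varphi(x)=\min(x^2,A\log n)$, with $A$ so large that $\e\varphi({\tt g}_\kappa)\ge\kappa-1/n$. Its total variation is $2A\log n$, so
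\[
2A\,\Delta_n\log n\ge\e\varphi({\tt g}_\kappa)-\e\varphi(\br{Y_n}/\sqrt n)\ge\kappa-\frac1n-\frac{\Var(Y_n)}n\gtrsim n^{-1/4}.
\]
The proof of Theorem \ref{main} is complete.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ASS} A. Asselah, B. Schapira and P. Sousi (2018). Capacity of the range of random walk on $\z^d$. \emph{Trans. Amer. Math. Soc.} \textbf{370}, 7627--7645.
\bibitem{BH} T. Bai and Y. Hu (2025). A central limit theorem for the range of random walk indexed by an infinite tree. arXiv:2511.17101.
\bibitem{DM} J. Dedecker and F. Merlev\`ede (2002). Necessary and sufficient conditions for the conditional central limit theorem. \emph{Ann. Probab.} \textbf{30}, 1044--1081.
\bibitem{Es} C.-G. Esseen (1968). On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{9}, 290--308.
\bibitem{Fe} W. Feller (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley.
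\bibitem{Go} M. I. Gordin (1969). The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.} \textbf{10}, 1174--1176.
\bibitem{JP} N. C. Jain and W. E. Pruitt (1971). The range of transient random walk. \emph{J. Analyse Math.} \textbf{24}, 369--393.
\bibitem{LaL} G. F. Lawler and V. Limic (2010). \emph{Random Walk: A Modern Introduction}. Cambridge University Press.
\bibitem{LG} J.-F. Le Gall (1986). Propri\'et\'es d'intersection des marches al\'eatoires, I. \emph{Comm. Math. Phys.} \textbf{104}, 471--507.
\bibitem{LL1} J.-F. Le Gall and S. Lin (2015). The range of tree-indexed random walk in low dimensions. \emph{Ann. Probab.} \textbf{43}, 2701--2728.
\bibitem{LL2} J.-F. Le Gall and S. Lin (2016). The range of tree-indexed random walk. \emph{J. Inst. Math. Jussieu} \textbf{15}, 271--317.
\bibitem{MW} M. Maxwell and M. Woodroofe (2000). Central limit theorems for additive functionals of Markov chains. \emph{Ann. Probab.} \textbf{28}, 713--724.
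\bibitem{Mc} D. R. McDonald (1979). On local limit theorem for integer-valued random variables. \emph{Theory Probab. Appl.} \textbf{24}, 613--619.
\bibitem{PP} M. D. Penrose and Y. Peres (2011). Local central limit theorems in stochastic geometry. \emph{Electron. J. Probab.} \textbf{16}, 2509--2544.
\bibitem{Zhu} Q. Zhu (2021). On the critical branching random walk III: The critical dimension. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{57}, 73--93.
\end{thebibliography}
\end{document}
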